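\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\dinfKL}{d_{\mathrm{infKL}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

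\title{Power-one tests and optimal betting beyond i.i.d.:\\ a minimax theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential tests of a composite null $\Pcal$ against a composite alternative $\Qcal$ when the observations lie in a Polish space and may be dependent in any way. We ask when a single $e$-process gathers evidence at a prescribed rate under every $Q\in\Qcal$. Our main result is a minimax theorem: this is possible if and only if, for every prior on $\Qcal$, the numeraires against the Bayes mixture reach that rate under almost every $Q$. The theorem holds at every speed of growth. It assumes only that $\Qcal$ is analytic and that one of the two classes has dominated finite-dimensional marginals; the latter is automatic on a countable alphabet. For i.i.d.\ data we obtain a sequential form of the Kraft--Le Cam theorem: either a power-one test exists, or some Bayes mixture of alternatives is indistinguishable from the null at every sample size. We deduce that a convex dominated null is testable against its entire complement if and only if it is closed in total variation and has the Radon--Nikod\'ym property. Two counterexamples show that neither the domination hypothesis nor, for dependent data, the speed can be removed.
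\end{abstract}

\section{Introduction}

A sequential test may examine the data for as long as it likes, provided that it rarely rejects a true null. Robbins and his collaborators showed that such a test can nevertheless reject a false null with probability one \cite{DR68,Rob70}. Today these tests are usually built from $e$-processes, which record the wealth of a gambler who bets against the null \cite{GHK24,RLKR23}. A test has power one when the wealth diverges, and it is efficient when the wealth grows quickly.

In this paper, $\Pcal$ and $\Qcal$ are classes of laws for the whole sequence $X_1,X_2,\dots$, with no independence, stationarity or mixing. Our question is this: when can one $e$-process for $\Pcal$ grow at a given rate $g(Q)$ under every $Q\in\Qcal$?

Much is now known for i.i.d.\ data. Ram and Ramdas \cite{RRa} proved that a weakly compact null can be tested against its complement by an $e$-process that grows optimally under every alternative. They identified the optimal rate against a single $Q$, for any null, as the bipolar inf-KL rate $\dinfKL(Q;\Pcal)$ \cite{RRb}, and they asked when one strategy attains it over a composite alternative. Ramdas \cite{Ram26} showed that a power-one test exists exactly when countably many finite-sample tests together detect every alternative. He also characterized the classes on which the rate is attained. Degenne and Serr\'e \cite{DS26} attained the rate on every dominated class of alternatives, and showed that numeraires against a prior attain it on the Kullback--Leibler support of that prior. These results rest on Sanov bounds or on repeating a bet over independent blocks. Neither tool is available for general dependent data.

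For a fixed sample size, testing problems are solved by duality. The theorems of Kraft and Le Cam \cite{Kra55,LeC86}, their completion by Larsson, Ruf and Ramdas \cite{LRR26}, and the GROW theorem of Gr\"unwald, de Heide and Koolen \cite{GHK24} all reduce a composite alternative to its mixtures. Our main result is a duality of this kind for the whole infinite sequence. For a prior $\pi$ on $\Qcal$, let $\bar\pi:=\int Q\,\pi(dQ)$, and let $Z_n^\pi$ be the numeraire (the log-optimal $e$-variable) against the \emph{simple} alternative $\bar\pi$ at time $n$. We prove that
\begin{equation}\label{eq:minimax}
\max_{E}\ \inf_{Q\in\Qcal}\ \essinf_{Q}\ \liminf_{n\to\infty}\frac{\log E_n}{n}
\;=\;
\inf_{\pi}\ \essinf_{\bar\pi}\ \liminf_{n\to\infty}\frac{\log Z^\pi_n}{n},
\end{equation}
where the maximum is over all $e$-processes for $\Pcal$. Theorem~\ref{thm:rates} says more: the rate may depend on $Q$, and $n$ may be replaced by any speed $\rho_n\uparrow\infty$. Thus any rate that every Bayesian can reach outside a set of prior probability zero can be reached by one gambler with no exceptional set. We assume that $\Qcal$ is analytic and that one of the two classes has dominated finite-dimensional marginals. On a countable alphabet this covers every null and every Borel alternative.

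Identity \eqref{eq:minimax} does not follow from fixed-sample duality. When alternatives approach the null, the worst-case value at each fixed $n$ is trivial. One prior must therefore obstruct growth at infinitely many times at once, and there is no compactness from which to extract it. We build it by a Baire-category argument on the space of priors.

For i.i.d.\ data, power one always comes with exponential growth, so the theorem also decides existence. A power-one test fails to exist exactly when some prior $\pi$ on $\Qcal$ has $\int Q^n\,\pi(dQ)$ in the bipolar of $\{P^n:P\in\Pcal\}$ for every $n$. For a convex dominated null tested against its whole complement, this criterion becomes a classical notion of Banach space geometry, the Radon--Nikod\'ym property.

Two ideas come from elsewhere. When the null is a fair coin and the alternatives are point masses, \eqref{eq:minimax} is the duality between the packing dimensions of sets and of measures \cite{Cut95,JP95}, read through the gambling description of dimension \cite{AHLM07}. The plan of building a measure one scale at a time comes from that literature. The proof of Lemma~\ref{lem:minimax} adapts a capacitability argument, due in essence to Mokobodzki, from the theory of orthogonal families of measures; see \cite{MPW83} for that theory.

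Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:core} proves the passage from priors to individual alternatives, and Section~\ref{sec:growth} derives the minimax theorem. Section~\ref{sec:iid} treats i.i.d.\ data. Section~\ref{sec:counter} gives the counterexamples, and Section~\ref{sec:convex} treats convex nulls. One proof is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $\X$ be Polish and let $\Omega:=\X^{\N}$ carry its natural filtration. For $R\in\M_1(\Omega)$ we write $R_n$ for the marginal on $\X^n$, and $Rf$ or $R[f]$ for $\int f\,dR$. Weak convergence is denoted by $\Rightarrow$. A \emph{test function} is a Borel function with values in $[0,1]$. For finite measures $m,R$ on a Polish space, put
\[
\Delta(m,R):=\sup\{mf-Rf: f\text{ a test function}\}.
\]
This is the mass of $(m-R)^+$, and it satisfies the triangle inequality. The supremum may be restricted to continuous $f$, so $\Delta$ is weakly lower semicontinuous.

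Fix nonempty classes $\Pcal,\Qcal\subseteq\M_1(\Omega)$. A stopping time $\tau$ has \emph{level $\alpha$} if $P(\tau<\infty)\le\alpha$ for all $P\in\Pcal$, and \emph{power one} if $Q(\tau<\infty)=1$ for all $Q\in\Qcal$. An \emph{$e$-variable} at time $n$ is a Borel map $Z_n:\X^n\to[0,\infty]$ with $P_nZ_n\le1$ for all $P\in\Pcal$. An \emph{$e$-process} is an adapted $[0,\infty]$-valued process with $P[E_\tau]\le1$ for all $P\in\Pcal$ and all stopping times $\tau$, where $E_\infty:=\limsup_nE_n$. Stopping when $E_n\ge1/\alpha$ gives a level-$\alpha$ test. Countable mixtures of $e$-processes are $e$-processes. As in \cite{RRa}, any $e$-variables $Z_t$ and weights $w_t\ge0$ with $\sum_tw_t\le1$ yield the $e$-process
\begin{equation}\label{eq:aggregate}
E_n:=\sum_{t\le n}w_tZ_t .
\end{equation}

\begin{lemma}[Larsson, Ramdas and Ruf \cite{LRR25}]\label{lem:numeraire}
For every null and every $R\in\M_1(\X^n)$ there is an $R$-a.s.\ positive $e$-variable $Z^\star$, called the numeraire against $R$, such that $R[Z/Z^\star]\le1$ for every $e$-variable $Z$ at time $n$. Here $\infty/\infty:=1$.
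\end{lemma}

A nonempty subset of a Polish space is \emph{analytic} if it is a continuous image of $\N^\N$. Borel sets are analytic, Borel images of analytic sets are analytic, and analytic sets are universally measurable \cite{Kec95}. A class $\mathcal R\subseteq\M_1(\Omega)$ is \emph{locally dominated} if there are probability measures $\lambda_n$ with $R_n\ll\lambda_n$ for all $R\in\mathcal R$ and all $n$.

\begin{assumption}\label{ass:main}
The class $\Qcal$ is analytic, and at least one of $\Pcal$ and $\Qcal$ is locally dominated.
\end{assumption}

A \emph{prior} on $\Qcal$ is a Borel probability $\pi$ on $\M_1(\Omega)$ with $\pi(\Qcal)=1$. Its mixture is $\bar\pi:=\int Q\,\pi(dQ)$, and $Z_n^\pi$ denotes the numeraire against $\bar\pi_n$.

We use Fan's minimax theorem \cite{Fan53} in the following form. If $A$ is compact and convex, $B$ is convex, and a real function $F(a,b)$ is continuous and affine in $a$ and concave in $b$, then $\min_a\sup_bF=\sup_b\min_aF$.

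\section{From every prior to every alternative}\label{sec:core}

This section makes no reference to the null. It also never uses that the factors of $\Omega$ are the same Polish space, so they may vary with $n$.

Fix probability measures $\lambda_n$ on $\X^n$. A set of test functions on $\X^n$ is \emph{$\lambda_n$-closed} if it contains every test function that is a $\lambda_n$-a.e.\ limit of a sequence of its members. In particular, its members may be modified on $\lambda_n$-null sets. For $N,n\ge1$ let $\Phi_n^N$ be a nonempty, convex, $\lambda_n$-closed set of test functions on $\X^n$, and define
\[
\Psi^N:=\Bigl\{\inf_{n\ge1}\phi_n:\ \phi_n\in\Phi_n^N\text{ for all }n\Bigr\},
\qquad \Psi:=\bigcup_{N\ge1}\Psi^N .
\]

\begin{theorem}\label{thm:core}
Let $\Qcal$ be analytic. Suppose that $\sup_{\psi\in\Psi}\bar\pi\psi=1$ for every prior $\pi$ on $\Qcal$. Then there are $\psi_1,\psi_2,\ldots\in\Psi$ such that $\sup_jQ\psi_j=1$ for every $Q\in\Qcal$.
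\end{theorem}

The proof needs some notation and three lemmas. Let $\theta\mapsto Q(\theta)$ map $\Theta:=\N^\N$ continuously onto $\Qcal$. In this section priors live on $\Theta$, and $\bar\pi=\int Q(\theta)\,\pi(d\theta)$. Define
\[
v_M^N(R):=\sup\Bigl\{R\bigl[\min_{n\le M}\phi_n\bigr]:\phi_n\in\Phi_n^N\Bigr\},
\qquad v^N(R):=\lim_{M\to\infty}v_M^N(R).
\]
The limit is decreasing, both functions are convex in $R$, and $R\psi\le v^N(R)$ for $\psi\in\Psi^N$.

We keep track of a prior through its marginal $\pi_{[k]}$ on $\N^k$ and through $\bar\pi_1,\dots,\bar\pi_k$. On the disjoint union $\Y_k:=\N^k\sqcup\X^1\sqcup\dots\sqcup\X^k$ put
\[
\mu_k:=(\text{counting measure})\oplus\lambda_1\oplus\dots\oplus\lambda_k,
\qquad
\kappa_k(\pi):=\pi_{[k]}\oplus\bar\pi_1\oplus\dots\oplus\bar\pi_k,
\]
and write $\kappa_k(\theta)$ for $\kappa_k(\delta_\theta)$. The superscript $\ac$ denotes the absolutely continuous part with respect to $\mu_k$ or $\lambda_n$. Set
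\begin{equation}\label{eq:Deltak}
\Delta_k(\pi,\pi'):=\Delta\bigl(\kappa_k(\pi)^{\ac},\kappa_k(\pi')\bigr)
=\|\pi_{[k]}-\pi'_{[k]}\|_{\TV}+\sum_{n\le k}\Delta(\bar\pi_n^{\ac},\bar\pi'_n).
\end{equation}
This quantity ignores the singular parts of the $\bar\pi_n$, which cannot be approximated from a countable set. The first lemma shows that they are not needed.

\begin{lemma}\label{lem:stable}
The quantity $\Delta_k$ is nondecreasing in $k$ and satisfies the triangle inequality. Moreover, $v_k^N(\bar\pi')\le v_k^N(\bar\pi)+\Delta_k(\pi,\pi')$.
\end{lemma}

\begin{proof}
Monotonicity is clear from \eqref{eq:Deltak}. If $m\ll\mu_k$ then $\Delta(m,R)=\Delta(m,R^{\ac})$, because a test function may be set to zero on a $\mu_k$-null set that carries the singular part of $R$. The triangle inequality for $\Delta_k$ therefore follows from that for $\Delta$.

For the last claim, take $\phi_n\in\Phi_n^N$. Raise each $\phi_n$ to $1$ on a $\lambda_n$-null set carrying the singular part of $\bar\pi_n$. This keeps $\phi_n$ in $\Phi_n^N$ and does not decrease $\bar\pi'[\min_{n\le k}\phi_n]$. Put $u_0:=1$ and $u_n:=\min_{i\le n}\phi_i$. Each $u_{n-1}-u_n$ is a test function on $\X^n$ that vanishes wherever $\phi_n=1$. Hence
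\[
1-\bar\pi u_k=\sum_{n\le k}\bar\pi_n^{\ac}[u_{n-1}-u_n]
\le\sum_{n\le k}\bar\pi'_n[u_{n-1}-u_n]+\Delta_k(\pi,\pi')
=1-\bar\pi'u_k+\Delta_k(\pi,\pi').
\]
Thus $\bar\pi'u_k\le v_k^N(\bar\pi)+\Delta_k(\pi,\pi')$.
\end{proof}

The second lemma is a minimax statement over a set that need not be compact. It is proved in Appendix~\ref{app:minimax}.

\begin{lemma}\label{lem:minimax}
Let $B\subseteq\Theta$ be nonempty and Borel, let $m\ll\mu_k$ be a finite measure, and let $t\ge0$ and $N\ge1$. There are a test function $f$ on $\Y_k$ and $\psi\in\Psi^N$ such that, for every $\theta\in B$,
\[
mf-\kappa_k(\theta)f+t\,Q(\theta)\psi\ \ge\ \inf_{\pi(B)=1}\bigl\{\Delta(m,\kappa_k(\pi))+t\,v^N(\bar\pi)\bigr\}.
\]
\end{lemma}

Fix $0<c<c'<1$. Call a subset of $\Theta$ \emph{small} if it is covered by countably many sets of the form $\{\theta:Q(\theta)\psi>c\}$ with $\psi\in\Psi$. The third lemma says that, once a small set is removed, the priors that defeat $\Psi^N$ are dense.

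\begin{lemma}\label{lem:dense}
If $\Theta$ is not small, there is a nonempty Borel set $B$ with the following property. For every prior $\pi$ on $B$, all $k,N\ge1$ and all $\eta>0$, there is a prior $\pi'$ on $B$ with $\Delta_k(\pi,\pi')<\eta$ and $v^N(\bar\pi')<c'$.
\end{lemma}

\begin{proof}
Let $\mathcal D_k$ be a countable set of measures whose densities are dense in the nonnegative part of $L^1(\mu_k)$. Consider the countably many indices $i=(k,m,N,L)$ with $k,N,L\in\N$ and $m\in\mathcal D_k$. For a nonempty Borel set $A$ define
\[
\delta_i(A):=\inf_{\pi(A)=1}\bigl\{\Delta(m,\kappa_k(\pi))+L\,(v^N(\bar\pi)-c)^+\bigr\}.
\]
This is bounded in $A$, and it can only increase when $A$ shrinks. The Borel sets with small complement are nonempty, and their family is closed under countable intersections. Intersecting maximizing sequences for all $i$, we find a member $A$ of this family that maximizes every $\delta_i$ over the family.

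Fix $i$, and write $Lx^+=\max_{0\le t\le L}tx$. By Fan's theorem there is $t\in[0,L]$ with
\[
\delta_i(A)=\inf_{\pi(A)=1}\bigl\{\Delta(m,\kappa_k(\pi))+t\,(v^N(\bar\pi)-c)\bigr\}.
\]
Lemma~\ref{lem:minimax} then gives a test function $f_i$ and $\psi_i\in\Psi$ such that
\[
mf_i-\kappa_k(\theta)f_i+t\,(Q(\theta)\psi_i-c)\ge\delta_i(A)\qquad\text{for all }\theta\in A.
\]
Let $B:=\{\theta\in A:Q(\theta)\psi_i\le c\text{ for all }i\}$. Its complement is small, so $\delta_i(B)=\delta_i(A)$ by maximality. On $B$ we have $mf_i-\kappa_k(\theta)f_i\ge\delta_i(B)$. Integrating gives
\begin{equation}\label{eq:key}
\delta_i(B)\le\Delta(m,\kappa_k(\pi))\qquad\text{for every $i$ and every prior $\pi$ on $B$.}
\end{equation}

Now let $\pi,k,N,\eta$ be given. Choose $m\in\mathcal D_k$ at $L^1$-distance less than $\eta/2$ from $\kappa_k(\pi)^{\ac}$, and choose $L\ge\eta/(c'-c)$. The right side of \eqref{eq:key} is then less than $\eta/2$. Hence some prior $\pi'$ on $B$ satisfies
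\[
\Delta(m,\kappa_k(\pi'))+L\,(v^N(\bar\pi')-c)^+<\eta/2 .
\]
This prior has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
It suffices to show that $\Theta$ is small for each $c\in(0,1)$, since we can then pool the countable families obtained for a sequence $c\uparrow1$. Suppose that $\Theta$ is not small. Choose $c'>c$ and $\eta>0$ with $c'+\eta<1$, and take $B$ from Lemma~\ref{lem:dense}.

We construct priors $\pi^j$ on $B$ and integers $k_1<k_2<\cdots$ such that
\[
v^j_{k_j}(\bar\pi^j)<c'\qquad\text{and}\qquad\Delta_{k_j}(\pi^j,\pi^{j+1})<\eta2^{-j}.
\]
Applied to any prior on $B$, the lemma gives $\pi^1$ with $v^1(\bar\pi^1)<c'$. Given $\pi^j$ with $v^j(\bar\pi^j)<c'$, choose $k_j$ so large that the first inequality holds. Then apply the lemma with $k=k_j$ and $N=j+1$ to obtain $\pi^{j+1}$.

By Lemma~\ref{lem:stable}, $\Delta_{k_j}(\pi^j,\pi^l)\le\eta2^{1-j}$ for all $l>j$. So for each $k$ the marginals $\pi^l_{[k]}$ converge in total variation. Their limits are consistent, and they define a prior $\pi$ on $\Theta$. Convergence on cylinders gives $\pi^l\Rightarrow\pi$, and hence $\bar\pi^l\Rightarrow\bar\pi$. Lower semicontinuity of $\Delta$ yields $\Delta_{k_j}(\pi^j,\pi)\le\eta$. By Lemma~\ref{lem:stable}, for every $j$ and every $\psi\in\Psi^j$,
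\[
\bar\pi\psi\le v^j_{k_j}(\bar\pi)\le c'+\eta<1 .
\]
The image of $\pi$ is a prior on $\Qcal$, so this contradicts the hypothesis.
\end{proof}

\section{Growth-optimal \texorpdfstring{$e$}{e}-processes against composite \texorpdfstring{$\Qcal$}{Q}}\label{sec:growth}

\subsection{Wealth targets}

We first prove the minimax theorem in its sharpest form. The required wealth may depend on both the alternative and the data, and only a constant factor is lost.

\begin{definition}
A \emph{target} is a family of Borel maps $T_{N,n}:\Qcal\times\X^n\to[0,\infty)$ that is nonincreasing in $N$. A sequence of $e$-variables $(Z_n)$ \emph{meets} the target at $Q$ if, $Q$-almost surely, there is an $N$ such that
\[
NZ_n\ge T_{N,n}(Q,X_1,\dots,X_n)\qquad\text{for all }n\ge N.
\]
\end{definition}

When $T_{N,n}=T_n$ does not depend on $N$, this says that $\log Z_n\ge\log T_n-O(1)$ almost surely.

\begin{theorem}\label{thm:targets}
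Under Assumption~\ref{ass:main}, the following are equivalent for every target.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One sequence of $e$-variables meets the target at every $Q\in\Qcal$.
\item For every prior $\pi$ on $\Qcal$, some sequence of $e$-variables meets the target at $\pi$-almost every $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (b)$\Rightarrow$(a) needs proof. The idea is to append a rounded copy of the target to the data. Let $\mathbb L:=\{0\}\cup\{2^l:l\in\mathbb Z\}$, with the discrete topology. Let $\ell_{N,n}$ be the largest element of $\mathbb L$ not exceeding $T_{N,n}$, so that $\ell_{N,n}\le T_{N,n}\le2\ell_{N,n}$. For $Q\in\Qcal$, let $\widetilde Q$ be the law under $Q$ of the sequence whose $n$th term is
\[
(X_n,\ell_{1,n},\dots,\ell_{n,n})\in\X\times\mathbb L^n .
\]
The map $Q\mapsto\widetilde Q$ is Borel, so its image $\widetilde\Qcal$ is analytic. Its inverse is the continuous map that forgets the new coordinates, so priors on $\Qcal$ and on $\widetilde\Qcal$ correspond. From now on we regard the $\ell_{N,n}$ as coordinates of the enlarged space.

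Let $(\lambda_n)$ locally dominate $\Pcal$ or $\Qcal$. Let $\widetilde\lambda_n$ be the product of $\lambda_n$ with a probability that charges each of the countably many values of the new coordinates up to time $n$. For $n\ge N$ and an $e$-variable $Z$ on $\X^n$, put
\[
\phi^{N,Z}:=\min(1,NZ/\ell_{N,n}),
\]
with value $1$ where $\ell_{N,n}=0$. Let $\Phi_n^N$ consist of the test functions $\phi$ such that $\phi\le\phi^{N,Z}$ holds $\widetilde\lambda_n$-a.e.\ for some such $Z$. For $n<N$, let $\Phi_n^N$ contain all test functions. These sets are convex, because $\phi^{N,Z}$ is concave in $Z$. They are also $\widetilde\lambda_n$-closed. Indeed, if $\phi^j\le\phi^{N,Z^j}$ and $\phi^j\to\phi$ a.e., then $Z:=\liminf_jZ^j$ is an $e$-variable by Fatou's lemma, and $\phi\le\phi^{N,Z}$ a.e.

If $\phi\in\Phi_n^N$ with $n\ge N$, then $Z$ can be chosen so that
\begin{equation}\label{eq:version}
\phi\le\phi^{N,Z}\qquad\widetilde Q\text{-a.s., for every }Q\in\Qcal .
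\end{equation}
When $\lambda_n$ dominates the alternatives, this holds because $\widetilde Q_n\ll\widetilde\lambda_n$. When $\lambda_n$ dominates the null, consider the points of $\X^n$ at which the inequality fails for some value of the new coordinates. They form a $\lambda_n$-null Borel set, and we may put $Z=\infty$ there.

Let $\pi$ be a prior and let $(Z_n)$ be given by (b). The events $\{NZ_n\ge\ell_{N,n}\text{ for all }n\ge N\}$ have probability tending to one under $\int\widetilde Q\,\pi(dQ)$. So the hypothesis of Theorem~\ref{thm:core} holds for $\widetilde\Qcal$. We obtain $\psi_j\in\Psi^{N_j}$ with $\sup_j\psi_j=1$ almost surely under every $\widetilde Q$.

By \eqref{eq:version}, each $\psi_j$ comes with $e$-variables $Z_n^j$ for $n\ge N_j$; put $Z^j_n:=1$ for $n<N_j$. Almost surely on $\{\psi_j>1/2\}$ we have $4N_jZ_n^j\ge T_{N_j,n}$ for all $n\ge N_j$. Therefore $Z_n:=\sum_j2^{-j}Z_n^j$ meets the target at every $Q$, with $N=2^{j+2}N_j$ on that event.
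\end{proof}

By \eqref{eq:aggregate}, the sequence in (a) can be turned into an $e$-process at a cost of $O(\log n)$ in log-wealth.

\subsection{The minimax theorem for growth rates}

A \emph{speed} is a nondecreasing sequence with $\rho_0=0$ and $\rho_n\to\infty$. Let $t_1<t_2<\cdots$ be the times at which $\lfloor\rho_n\rfloor$ increases. For the usual speed $\rho_n=n$ we have $t_k=k$. For an $e$-process $E$ and a prior $\pi$, define the random variables
\[
G(E):=\liminf_{n\to\infty}\frac{\log E_n}{\rho_n},
\qquad
G^\pi:=\liminf_{k\to\infty}\frac{\log Z^\pi_{t_k}}{\rho_{t_k}} .
\]

\begin{theorem}\label{thm:rates}
Let Assumption~\ref{ass:main} hold, fix a speed, and let $g:\Qcal\to[0,\infty]$ be Borel. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an $e$-process $E$ such that $G(E)\ge g(Q)$ $Q$-a.s.\ for every $Q\in\Qcal$.
\item For every prior $\pi$ on $\Qcal$ there is an $e$-process $E$ such that $G(E)\ge g(Q)$ $Q$-a.s.\ for $\pi$-almost every $Q$.
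\item For every prior $\pi$ on $\Qcal$, we have $G^\pi\ge g(Q)$ $Q$-a.s.\ for $\pi$-almost every $Q$.
\end{enumerate}
If $g$ is finite, the three statements with strict inequalities are also equivalent.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). For any $e$-process $E$, Lemma~\ref{lem:numeraire} shows that $\sum_kk^{-2}E_{t_k}/Z^\pi_{t_k}$ has finite expectation under $\bar\pi$. Hence
\begin{equation}\label{eq:numeraire-wins}
E_{t_k}\le k^2Z_{t_k}^\pi\quad\text{for all large $k$,}\qquad\bar\pi\text{-a.s.}
\end{equation}
Since $\rho_{t_k}\ge k$, we get $G^\pi\ge G(E)$ $\bar\pi$-a.s. So (b) implies (c), in both versions.

Next assume the strict form of (c), for a real-valued $g$ of either sign. Define
\[
T_{N,n}:=\exp\{\rho_n(g(Q)+1/N)\}\quad\text{if }n\in\{t_1,t_2,\dots\},
\]
and $T_{N,n}:=0$ otherwise. For each prior, the numeraires meet this target at almost every $Q$. By Theorem~\ref{thm:targets}, one sequence $(Z_n)$ meets it at every $Q$. Put
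\[
E_n:=\sum_{k:\,t_k\le n}\frac{Z_{t_k}}{k(k+1)} .
\]
For $t_k\le n<t_{k+1}$ we have $k\le\rho_{t_k}\le\rho_n<\rho_{t_k}+1$. Therefore $G(E)\ge\liminf_k\rho_{t_k}^{-1}\log Z_{t_k}>g(Q)$ $Q$-a.s., which is the strict form of (a).

Finally, assume the weak form of (c). The strict form then holds for $g_j:=\min(g,j)-1/j$, and it gives an $e$-process $E^j$. The mixture $\sum_j2^{-j}E^j$ satisfies (a).
\end{proof}

Taking $E\equiv1$ in \eqref{eq:numeraire-wins} shows that $G^\pi\ge0$ $\bar\pi$-a.s. Constant functions $g$ therefore give \eqref{eq:minimax}, with the maximum attained. The strict version with $g=0$ gives a criterion for power one.

\begin{corollary}\label{cor:power}
Let Assumption~\ref{ass:main} hold and fix a speed. There is an $e$-process with $G(E)>0$ almost surely under every $Q\in\Qcal$ if and only if $G^\pi>0$ $\bar\pi$-a.s.\ for every prior $\pi$ on $\Qcal$. In that case a power-one test exists at every level $\alpha\in(0,1)$.
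\end{corollary}

\subsection{Relative growth rate optimality}

With dependent data, the best wealth attainable against a known $Q$ need not have a deterministic growth rate. We therefore compare paths directly. Call $E$ \emph{oracle-optimal} on $\Qcal$ if, for every $Q\in\Qcal$, every $e$-process $F$ and every $\varepsilon>0$,
\[
F_n\le e^{\varepsilon n}E_n\quad\text{for all large $n$,}\qquad Q\text{-a.s.}
\]
The competitor $F$ may be designed with knowledge of $Q$. For i.i.d.\ data this implies the pathwise REGROW property of \cite{RRa}. The next result is a pathwise relative of the redundancy theorems of universal coding \cite{Dav73}.

\begin{theorem}\label{thm:oracle}
Let $\Qcal$ be analytic and locally dominated. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every null $\Pcal$ has an $e$-process that is oracle-optimal on $\Qcal$.
\item For every prior $\pi$ on $\Qcal$ and $\pi$-almost every $Q$, we have $\limsup_n\frac1n\log\frac{dQ_n}{d\bar\pi_n}\le0$ $Q$-a.s.
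\end{enumerate}
\end{theorem}

\begin{proof}
Extend each dominating measure to $\Omega$ and mix the extensions. This gives one law $\lambda$ whose marginals locally dominate $\Qcal$. Choose densities $q_n=dQ_n/d\lambda_n$ that are jointly Borel in $Q$ and the data.

Assume (a), and take the null $\{\lambda\}$. Then $(q_n)$ is an $e$-process and $Z_n^\pi=d\bar\pi_n/d\lambda_n$. Oracle optimality and \eqref{eq:numeraire-wins} give $q_n\le e^{\varepsilon n}n^2Z_n^\pi$ eventually, $Q$-a.s.\ for $\pi$-almost every $Q$. This proves (b).

Assume (b). Apply Theorem~\ref{thm:targets} to the null $\{\lambda\}$ and the target $e^{-n/j}q_n$, for each $j\in\N$, and mix over $j$. We obtain functions $u_n\ge0$ with $\lambda_nu_n\le1$ such that, for every $Q\in\Qcal$ and $\varepsilon>0$, we have $u_n\ge e^{-\varepsilon n}q_n$ eventually, $Q$-a.s. Choose probability measures $U_n\ge u_n\lambda_n$.

Now let $\Pcal$ be any null, and let $Z_n$ be its numeraire against $U_n$. For any $e$-process $F$, Lemma~\ref{lem:numeraire} and Markov's inequality give
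\[
Q\bigl(F_n>e^{2\varepsilon n}Z_n,\ u_n\ge e^{-\varepsilon n}q_n\bigr)
\le e^{\varepsilon n}\,U_n\bigl(F_n>e^{2\varepsilon n}Z_n\bigr)\le e^{-\varepsilon n}.
\]
By the Borel--Cantelli lemma, $F_n\le e^{2\varepsilon n}Z_n$ eventually. So \eqref{eq:aggregate} with $w_t=1/(t(t+1))$ is oracle-optimal.
\end{proof}

\section{Power-one sequential tests for i.i.d.\ data}\label{sec:iid}

In this section $\Pcal,\Qcal\subseteq\M_1(\X)$, and each law is identified with its infinite product. Thus $\bar\pi_n=\int Q^n\,\pi(dQ)$, and local domination is ordinary domination. The bipolar $(\Pcal^n)^{\circ\circ}$ is the set of $R\in\M_1(\X^n)$ with $RZ\le1$ for every $e$-variable $Z$. If $\Pcal$ is dominated, the Hahn--Banach theorem in $L^1$ identifies it with the total-variation closure of the convex hull of $\{P^n:P\in\Pcal\}$.

\begin{definition}
A prior $\pi$ on $\M_1(\X)$ is \emph{invisible} if $\bar\pi_n\in(\Pcal^n)^{\circ\circ}$ for every $n$.
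\end{definition}

A \emph{score} is a pair $(n,f)$ where $f$ is bounded and Borel on $\X^n$ and $e^f$ is an $e$-variable. Define
\[
D(\pi):=\sup\bigl\{n^{-1}\bar\pi_nf:\ (n,f)\text{ a score}\bigr\}\in[0,\infty].
\]
Replacing an $e$-variable $Z$ by $\min(\varepsilon+(1-\varepsilon)Z,M)$ shows that boundedness does not affect this supremum. Hence $D(\delta_Q)$ is the rate $\dinfKL(Q;\Pcal)$ of \cite{RRb}.

Moreover, $D(\pi)=0$ if and only if $\pi$ is invisible. One direction is Jensen's inequality. For the other, if $\bar\pi_nZ>1$ for an $e$-variable $Z$, we may take $Z$ bounded, and then $f=\log(1+s(Z-1))$ has $\bar\pi_nf>0$ for small $s>0$.

We use the speed $\rho_n=n$ throughout this section.

\begin{lemma}\label{lem:bayes}
Let $\pi$ be a prior.
\begin{enumerate}
\item Let $g\ge0$ be Borel. If some $e-$process has $G(E)\ge g(Q)$ a.s.\ for $\pi$-almost every $Q$, then $D(\pi)\ge\int g\,d\pi$.
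\item There are a Borel function $\gamma_\pi\ge0$ and an $e$-process with $G(E)\ge\gamma_\pi(Q)$ a.s.\ for every $Q$, such that $D(\pi')\le\int\gamma_\pi\,d\pi'$ for every prior $\pi'\ll\pi$.
\item If $\pi$ is invisible, so is every prior $\pi'\ll\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, $(1+E_n)/2$ is an $e$-variable, so $n^{-1}\bar\pi_n[\log((1+E_n)/2)]\le D(\pi)$. The integrands are bounded below, and Fatou's lemma applies.

For the second, choose countably many scores $(n_j,f_j)$, one of them zero, such that $\gamma_\pi(Q):=\sup_jQ^{n_j}f_j/n_j$ is the $\pi$-essential supremum of $Q^nf/n$ over all scores. This gives the bound on $D(\pi')$. Let $Z^j_t$ be the product of $e^{f_j}$ over the consecutive blocks of length $n_j$ completed by time $t$. By the strong law, $t^{-1}\log Z_t^j\to Q^{n_j}f_j/n_j$ almost surely. Apply \eqref{eq:aggregate} to $\sum_j2^{-j}Z_t^j$ with $w_t=1/(t(t+1))$.

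If $D(\pi)=0$, the first two claims give $\gamma_\pi=0$ $\pi$-a.e., and then $D(\pi')=0$.
\end{proof}

\begin{theorem}\label{thm:iid}
Let $\Qcal\subseteq\M_1(\X)$ be analytic, and let at least one of $\Pcal$ and $\Qcal$ be dominated.
\begin{enumerate}
\item If no prior on $\Qcal$ is invisible, then one $e$-process grows exponentially under every $Q\in\Qcal$, and a power-one test exists at every level. If some prior on $\Qcal$ is invisible, then no test of level $\alpha<1$ has power one.
\item Let $g:\Qcal\to[0,\infty]$ be Borel. There is an $e$-process with $\liminf_nn^{-1}\log E_n\ge g(Q)$ a.s.\ for every $Q\in\Qcal$ if and only if $D(\pi)\ge\int g\,d\pi$ for every prior $\pi$ on $\Qcal$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\pi$ is invisible and $\tau$ has level $\alpha$, then $\bar\pi(\tau\le n)\le\alpha$ for every $n$. So the average power of $\tau$ is at most $\alpha$.

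Suppose that no prior on $\Qcal$ is invisible. Then $\gamma_\pi>0$ $\pi$-a.e.\ for every prior $\pi$ on $\Qcal$, since otherwise conditioning on $\{\gamma_\pi=0\}$ would give $D(\pi')=0$. The strict form of Theorem~\ref{thm:rates}, with $g=0$, completes the first claim.

In the second claim, necessity is Lemma~\ref{lem:bayes}(1). For sufficiency, it is enough by Theorem~\ref{thm:rates} to show that $\gamma_\pi\ge g$ $\pi$-a.e. If this fails, then $\{\gamma_\pi<r<g\}$ has positive probability for some rational $r$. Conditioning on this set gives $D(\pi')\le r<\int g\,d\pi'$, a contradiction.
\end{proof}

The second claim applies to $g=\dinfKL(\cdot\,;\Pcal)$. To see that this function is Borel on $\Qcal$, let $\lambda$ be the dominating measure. On the Borel set $\{Q\ll\lambda\}$, which is separable in total variation, $g$ is lower semicontinuous in total variation. Off this set $g=\infty$ when $\lambda$ dominates the null. Thus one $e$-process attains the bipolar rate on all of $\Qcal$ exactly when the rate of every Bayes mixture is at least the average of the individual rates. This answers the question of \cite{RRa} for every dominated null.

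For the full complement, Theorem~\ref{thm:iid} becomes a closure property of the null.

\begin{corollary}\label{cor:complement}
Let $\Pcal$ be Borel and dominated. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a power-one test of $\Pcal$ against $\Pcal^c$ at every level.
\item Every invisible prior is concentrated on $\Pcal$.
\item The set $\{\bar\pi:\pi(\Pcal)=1\}$ is closed under total-variation convergence of all finite-dimensional marginals.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:bayes}(3), an invisible prior that charges $\Pcal^c$ can be conditioned on $\Pcal^c$. So (a) and (b) are equivalent by Theorem~\ref{thm:iid}. By de Finetti's theorem and the description of the bipolar above, the closure of the set in (c) is $\{\bar\pi:\pi\text{ invisible}\}$. Since $\bar\pi$ determines $\pi$, (b) and (c) are equivalent.
\end{proof}

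\section{Domination and speed cannot be dropped}\label{sec:counter}

The first example shows that Theorems~\ref{thm:targets}, \ref{thm:rates} and~\ref{thm:iid} fail when neither class is dominated. It is a sequential version of Blackwell's theorem that no Borel function can identify limits in probability \cite{Bla80}.

\begin{proposition}\label{prop:undominated}
Let the data be i.i.d.\ on $\X=\{0,1\}^\N$. For $b\in\{0,1\}$, let $\mathcal R_b$ be the Borel class of laws under which the coordinates $x_m$ tend to $b$ in probability. Put $\Pcal:=\mathcal R_0$ and $\Qcal:=\mathcal R_1$. Then:
\begin{enumerate}
\item For every prior $\pi$ on $\Qcal$, some $e$-variable at time $1$ is infinite $\bar\pi$-a.s.
\item No test of level $\alpha<1$ has power one against $\Qcal$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under $\bar\pi_1$ the coordinates tend to $1$ in probability, so they do so almost surely along some subsequence $(m_i)$. The event $\{x_{m_i}\to1\}$ is null under every $P\in\Pcal$. This proves the first claim.

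Let $\tau$ have level $\alpha$. By the Baire property, $\{\tau\le n\}\subseteq\X^n$ agrees with an open set $O_n$ on a set $\bigcap_iO_{n,i}$, where each $O_{n,i}$ is open and dense. Let $\mathcal G$ be the class of laws $R$ with $R^n(O_{n,i})=1$ for all $n$ and $i$. We claim that $\mathcal R_b\cap\mathcal G$ is weakly dense in $\M_1(\X)$ for both values of $b$. Given this, choose $Q\in\Qcal\cap\mathcal G$ and $P_j\in\Pcal\cap\mathcal G$ with $P_j\Rightarrow Q$. The portmanteau theorem gives, for every $n$,
\[
Q^n(\tau\le n)=Q^n(O_n)\le\liminf_jP_j^n(O_n)\le\alpha .
\]

To prove the claim, start at some stage $t_0$ with arbitrary binary words $w_u$ of a common length, indexed by $u\in\{0,1\}^{t_0}$. At stage $t$, go through all $n,i\le t$ and all $n$-tuples of distinct indices in $\{0,1\}^t$. For each, lengthen these $n$ words equally so that the product of their cylinders lies in $O_{n,i}$, and pad the other words with $b$ to the same length. End the stage by setting $w_{u0}=w_{u1}:=w_ub$.

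An infinite index $u\in\{0,1\}^\N$ now determines a point of $\X$. Let $R$ be the law of this point when $u$ is uniform. Independent uniform indices are almost surely distinct, so $R\in\mathcal G$. A coordinate written at stage $t$ differs from $b$ with probability at most $t2^{-t}$, so $R\in\mathcal R_b$. The starting words prescribe an arbitrary dyadic law for any initial block of coordinates, which gives density.
\end{proof}

The second example concerns dependent binary data, where Assumption~\ref{ass:main} holds. It shows that growth at a speed in Corollary~\ref{cor:power} cannot be weakened to divergence. Enumerate $\N^2$, and write the observations as an array $(\xi_{k,m})$.

\begin{proposition}\label{prop:nospeed}
Let $\Pcal$ be the weakly compact convex class of laws with $P(\xi_{k,m}=1)\le2^{-k}$ for all $k,m$. For $y\in\N^\N$ put $\xi^y_{k,m}:=\one\{m\ge y_k\}$, and let $\Qcal$ consist of the point masses at the arrays $\xi^y$. Then:
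\begin{enumerate}
\item For every prior $\pi$ on $\Qcal$, some $e$-process tends to infinity $\bar\pi$-a.s.
\item No test of level $\alpha<1$ has power one against $\Qcal$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $h_k$ with $\pi(y_k>h_k)\le2^{-k}$. The sum of those $\xi_{k,h_k}$ observed by time $n$ is an $e$-process, and it diverges $\bar\pi$-a.s.\ by the Borel--Cantelli lemma.

Now suppose that $\tau$ stops on every $\xi^y$. Call $s\in\N^k$ \emph{good} if there is a finitely supported law under which $\tau<\infty$, each row $i\le k$ equals $(\one\{m\ge s_i\})_m$, and each row $i>k$ satisfies the null constraints.

We claim that $s$ is good whenever $(s,b)$ is good for every $b$. Let $r:=2^{k+1}$, and choose $b_1<\dots<b_{r+1}$ as follows. Given $b_j$, take a law that witnesses $(s,b_j)$. Since it has finite support, we can choose $b_{j+1}>b_j$ so that $\tau$ stops before reading any column $m\ge b_{j+1}$. Set row $k+1$ to zero in those columns, which does not change $\tau$. In the $j$th modified law, row $k+1$ has ones only in the columns $b_j\le m<b_{j+1}$. The average of the $r$ modified laws therefore satisfies the null constraints in row $k+1$ too, and it witnesses $s$.

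If the empty sequence were not good, the claim would produce $y\in\N^\N$ with no good initial segment. But on $\xi^y$ the test stops after reading only rows $1,\dots,k$, for some $k$. Setting all later rows to zero shows that $(y_1,\dots,y_k)$ is good. Hence the empty sequence is good, which means that $P(\tau<\infty)=1$ for some $P\in\Pcal$.
\end{proof}

\section{Convex nulls and the Radon--Nikod\'ym property}\label{sec:convex}

We return to i.i.d.\ data. Let $\Pcal$ be convex and dominated by a probability $\lambda$, and view it as a subset of $L^1(\lambda)$. A closed bounded convex subset of a Banach space has the \emph{Radon--Nikod\'ym property} if every martingale with values in the set, along an increasing sequence of finite partitions, converges almost surely in norm. This is one of several equivalent definitions \cite{Bou83}.

\begin{theorem}\label{thm:rnp}
A convex dominated null $\Pcal$ has a power-one test against $\Pcal^c$ at every level if and only if it is closed in total variation and has the Radon--Nikod\'ym property.
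\end{theorem}

The sufficiency half is close in spirit to the theorem of Ghoussoub and Maurey \cite{GM86} that such sets can be cut out of a suitable compactification by countably many half-spaces. The necessity half must also defeat tests that use many observations jointly. We do this with a martingale that branches slowly.

\begin{proof}
Both conditions depend only on the Borel structure of $\X$, so we may assume that $\X$ is compact.

\emph{Sufficiency.} A class that is closed and separable in total variation is Borel. Let $\pi$ be invisible, and let $(\mathcal G_k)$ be increasing finite partitions that generate the Borel sets of $\M_1(\X)$. The martingale $M_k:=\E_\pi[Q\mid\mathcal G_k]$ converges weakly to $Q$, $\pi$-a.s. By Lemma~\ref{lem:bayes}(3), its values lie in $(\Pcal^1)^{\circ\circ}=\Pcal$. It therefore converges in total variation, and so $Q\in\Pcal$ $\pi$-a.s. Corollary~\ref{cor:complement} gives the test.

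\emph{Necessity.} Suppose that the tests exist. The point mass at any total-variation limit of nulls is invisible, so $\Pcal$ is closed. Suppose that some $\Pcal$-valued martingale $(M_k)_{k\ge0}$, along finite partitions $\mathcal G_k$ with $\mathcal G_0$ trivial, fails to converge almost surely in norm. We construct an invisible prior that charges $\Pcal^c$, contradicting Corollary~\ref{cor:complement}.

Since $\X$ is compact, $M_k$ converges weakly a.s.\ to a random probability $W$, and $M_k=\E[W\mid\mathcal G_k]$. If $W\ll\lambda$ a.s., then $W$ is Bochner integrable in $L^1(\lambda)$ and $M_k\to W$ in norm a.s. Hence the expected $\lambda$-singular mass $s$ of $W$ is positive.

Put $e_L(R):=\Delta(R,L\lambda)$. This is convex and weakly lower semicontinuous in $R$, and it decreases to the singular mass of $R$ as $L\to\infty$. Since $x\mapsto(x-L)^+$ is superadditive on $[0,\infty)$,
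\begin{equation}\label{eq:superadd}
e_L\Bigl(\frac1K\sum_{i\le K}R^{(i)}\Bigr)\ge\frac1K\sum_{i\le K}e_{KL}(R^{(i)}).
\end{equation}
Fatou's lemma gives $\liminf_k\E\,e_L(M_k)\ge s$ for every $L$. So we can choose $0=k_0<k_1<\cdots$ with $\E\,e_{4^j}(M_{k_j})\ge s/2$ for all $j\ge1$.

Run a particle system on the cells of the partitions, starting from one particle. For each $j\ge1$, every particle is duplicated at step $k_{j-1}$. The resulting $2^j$ particles then move independently until step $k_j$, each passing to a subcell with its conditional probability. Let $\mathcal H_j$ be the history up to that point, and let $V_j$ be the average of the values of $M_{k_j}$ at these $2^j$ particles. By convexity, $V_j\in\Pcal$. The sequence $(V_j)$ is a martingale, so it converges weakly a.s.\ to some $V$ with $V_j=\E[V\mid\mathcal H_j]$. Let $\pi$ be the law of $V$.

The value at each particle has the law of $M_{k_j}$. Jensen's inequality and \eqref{eq:superadd} give
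\[
\E\,e_{2^j}(V)\ge\E\,e_{2^j}(V_j)\ge\E\,e_{4^j}(M_{k_j})\ge s/2 .
\]
Letting $j\to\infty$ shows that $V\not\ll\lambda$ with positive probability. Thus $\pi(\Pcal^c)>0$.

It remains to show that $\pi$ is invisible. Write $V=2^{-j}\sum_iV^{(i)}$, where $V^{(i)}$ is the limit of the averages over the descendants of the $i$th particle of generation $j$. Given $\mathcal H_j$, the $V^{(i)}$ are independent, and their means are the values averaged in $V_j$. Expand the product measures $V^n$ and $V_j^n$ over $n$-tuples of particles. Terms with distinct particles have the same conditional expectation in both expansions. The other terms have total weight at most $\binom n22^{-j}$. Hence
\[
\bigl\|\bar\pi_n-\E[V_j^n]\bigr\|_{\TV}\le\binom n22^{-j}.
\]
Each $\E[V_j^n]$ is a finite mixture of laws $P^n$ with $P\in\Pcal$. Letting $j\to\infty$ gives $\bar\pi_n\in(\Pcal^n)^{\circ\circ}$.
\end{proof}

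For example, a closed convex class of uniformly integrable densities is weakly compact in $L^1(\lambda)$, so it has the property. The class of all Lebesgue densities on $[0,1]$ does not, as the uniform laws on dyadic intervals show. The theorem also covers mixture models with no continuity or compactness assumption on the kernel.

\begin{corollary}[Identifiable mixture models]
Let $(K_z)_{z\in\mathsf Z}$ be a Borel family of laws dominated by $\lambda$, indexed by a Polish space, and let $\Pcal:=\{\int K_z\,H(dz):H\in\M_1(\mathsf Z)\}$. Suppose that each mixture determines $H$. Then $\Pcal$ has a power-one test against $\Pcal^c$ at every level if and only if it is closed in total variation.
\end{corollary}

\begin{proof}
We may assume that $\mathsf Z$ is compact. Let $M_k=\int K_z\,H_k(dz)$ be a martingale along finite partitions $\mathcal G_k$. By identifiability, $(H_k)$ is a martingale too. So $H_k=\E[H\mid\mathcal G_k]$, where $H$ is its weak limit. Then $M_k=\E[W\mid\mathcal G_k]$ with $W:=\int K_z\,H(dz)\ll\lambda$, and $M_k$ converges in norm. Apply Theorem~\ref{thm:rnp}.
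\end{proof}

\section{Conclusion}

For the growth of sequential evidence, a composite alternative is exactly as hard as its Bayes mixtures. This holds under arbitrary dependence whenever the alternative is analytic and one of the two hypotheses is locally dominated. For i.i.d.\ data it also decides whether a power-one test exists, and every failure is certified by a single prior.

Some questions remain. The construction is not effective, because Lemma~\ref{lem:dense} selects its countable family by exhaustion. For dependent data we have characterized power one at each prescribed speed, but not power one alone; Proposition~\ref{prop:nospeed} shows that testability of every mixture is not enough for the latter. Proposition~\ref{prop:undominated} shows the same for i.i.d.\ problems in which neither class is dominated. It would be interesting to know whether the additional obstructions in these two cases can be classified.

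\appendix

\section{Omitted proof from Section~\ref{sec:core}}\label{app:minimax}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
Write $\beta$ for the infimum in the statement. For $M\in\N\cup\{\infty\}$, let $\mathcal S_M$ be the set of sequences $s=(f,\phi_1,\phi_2,\dots)$ of test functions, with $f$ on $\Y_k$ and $\phi_n$ on $\X^n$, such that each $\phi_n$ is within $L^1(\lambda_n)$-distance $1/M$ of $\Phi_n^N$. These sets are convex and decrease with $M$. Because $\Phi_n^N$ is $\lambda_n$-closed, $s\in\mathcal S_\infty$ means that $\phi_n\in\Phi_n^N$ for all $n$. Define
\[
h_s^M(\theta):=mf-\kappa_k(\theta)f+t\,Q(\theta)\Bigl[\inf_{n\le M}\phi_n\Bigr],
\]
which is concave in $s$ and nonincreasing in $M$. We need $s\in\mathcal S_\infty$ with $h_s^\infty\ge\beta$ on $B$.

\emph{Step 1: limits.} Let $(M_j)$ be a nondecreasing sequence of integers with limit $M\le\infty$, and let $s^j\in\mathcal S_{M_j}$. We claim that some $s\in\mathcal S_M$ satisfies
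\begin{equation}\label{eq:limit}
h_s^M(\theta)\ge\liminf_jh_{s^j}^{M_j}(\theta)\qquad\text{for every }\theta .
\end{equation}
The $s^j$ are bounded in the Hilbert space $L^2(m)\oplus\bigoplus_nL^2(2^{-n}\lambda_n)$. By weak compactness and Mazur's lemma, there are convex combinations $\tilde s^j$ of $\{s^i:i\ge j\}$ that converge in norm. After passing to a subsequence, they also converge a.e.\ in each coordinate. We have $\tilde s^j\in\mathcal S_{M_j}$ and $h^{M_j}_{\tilde s^j}\ge\inf_{i\ge j}h^{M_i}_{s^i}$.

Define $f:=\liminf_j\tilde f^j$ and $\phi_n:=\limsup_j\tilde\phi_n^j$ at every point. The resulting $s$ lies in $\mathcal S_M$, and $mf=\lim_jm\tilde f^j$. Pointwise,
\[
\inf_{n\le M}\phi_n\ge\limsup_j\min_{n\le M_j}\tilde\phi^j_n .
\]
Fatou's lemma, applied under $\kappa_k(\theta)$ and in reverse form under $Q(\theta)$, now gives \eqref{eq:limit}. No absolute continuity of $Q(\theta)$ is used.

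\emph{Step 2: reduction to a compact set.} For finite $M$ and nonempty $A\subseteq\Theta$, put
\[
J_M(A):=\sup_{s\in\mathcal S_M}\inf_{\theta\in A}h_s^M(\theta).
\]
By Step 1 with $M_j\to\infty$, it suffices to prove $J_M(B)\ge\beta$ for every finite $M$. By Step 1 with $M_j\equiv M$, we have $J_M(A_j)\downarrow J_M(A)$ whenever $A_j\uparrow A$.

Suppose that $J_M(B)<\beta'<\beta$, and let $\sigma$ map $\N^\N$ continuously onto $B$. The continuity just noted lets us choose $b_1,b_2,\dots$ one at a time so that the sets $C_l:=\{u\in\N^\N:u_i\le b_i\text{ for }i\le l\}$ satisfy
\begin{equation}\label{eq:boxes}
J_M(\sigma(C_l))<\beta'\qquad\text{for every }l .
\end{equation}
The set $C:=\bigcap_lC_l$ is compact. Every open neighborhood of $C$ contains some $C_l$, because any sequence $u^l\in C_l$ has a subsequence converging to a point of $C$.

\emph{Step 3: the compact case.} Let $\mathcal S'$ be the convex set of those $s\in\mathcal S_M$ for which $f,\phi_1,\dots,\phi_M$ are continuous. For such $s$, the function $h_s^M$ is continuous. Let $\pi$ be a prior on $\sigma(C)$. Any test function $f$ can be approximated by continuous ones in $L^1(m+\kappa_k(\pi))$. Any $\phi_n\in\Phi_n^N$ can be approximated by continuous ones in $L^1(\lambda_n+\bar\pi_n)$, and close approximations stay within distance $1/M$ of $\Phi_n^N$. Therefore
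\[
\sup_{s\in\mathcal S'}\int h_s^M\,d\pi\ \ge\ \Delta(m,\kappa_k(\pi))+t\,v_M^N(\bar\pi)\ \ge\ \beta .
\]
The priors on $\sigma(C)$ form a weakly compact convex set. Fan's theorem thus gives $s\in\mathcal S'$ with $h_s^M>\beta'$ on $\sigma(C)$. By continuity, the same inequality holds on $\sigma(C_l)$ for some $l$. This contradicts \eqref{eq:boxes}.
\end{proof}

\end{document}
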